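\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\def\Mod{\operatorname{Mod}}
\def\cl{\operatorname{cl}}
\def\scl{\operatorname{scl}}

\begin{document}

\title[Critical points and handlebody monodromy]{The number of critical points of Lefschetz fibrations with handlebody monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest number of critical points of a genus--$g$ Lefschetz fibration over a genus--$h$ surface, with monodromy in the handlebody group, is comparable to $(g-1)(h-1)$ for all $g\geq 3$ and $h\geq 2$. The lower bound we obtain is asymptotic to $\frac83(g-1)(h-1)$, and comes from a framed multisection of a trivial torus bundle. We then determine the commutator length of all powers of a nonseparating meridian twist in the handlebody group, up to universal constants.
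\end{abstract}

\maketitle

\section{Introduction}

Restricting the monodromy of a Lefschetz fibration to a subgroup of the mapping class group can restrict the topology of its total space a great deal. A natural subgroup to consider is the handlebody group $\Mod(V_g)$, formed by the mapping classes of $\Sigma_g=\partial V_g$ that extend over a fixed genus--$g$ handlebody $V_g$. Baykur and Hirose \cite{BHi} recently showed that a relatively minimal Lefschetz fibration with $\ell$ critical points and monodromy in this group has signature $-\ell$, and that such fibrations with $\ell>0$ exist exactly when the fiber genus $g$ is at least $3$ and the base genus $h$ is at least $2$.

Both the Euler characteristic and the signature are thus determined by $g$, $h$ and $\ell$, and the geography problem for these fibrations asks which $\ell$ occur. Let $\ell(g,h)$ be the largest such value. The estimates in \cite{BHi} are
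\begin{equation}\label{E:known}
h-1\ \leq\ \ell(g,h)\ \leq\ 6(g-1)(h-1),
\end{equation}
where the upper bound rests on Li's symplectic Parshin--Arakelov inequality \cite{Li}. They leave open how $\ell(g,h)$ depends on the fiber genus. Our goal is to show that the upper bound has the correct order of growth.

Our main theorem is the following:

\begin{theorem}\label{T:main}
Let $g\geq 3$, $h\geq 2$, and put $p=\lfloor (g-1)/3\rfloor$. There is a genus--$g$ Lefschetz fibration over $\Sigma_h$ with handlebody monodromy and exactly $\ell$ critical points, all with nonseparating vanishing cycles, in each of the following cases:
\begin{enumerate}
\item $g\geq 4$ and $\ell=4p\,(2h-3)$;
\item $1\leq \ell\leq \lfloor g/3\rfloor\,(h-1)$;
\item $1\leq \ell\leq 8p\,(h-12)$.
\end{enumerate}
In particular,
\[
\frac12\ \leq\ \frac{\ell(g,h)}{(g-1)(h-1)}\ \leq\ 6
\qquad\text{and}\qquad
\liminf_{g,h\to\infty}\ \frac{\ell(g,h)}{(g-1)(h-1)}\ \geq\ \frac83 .
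\]
\end{theorem}

\noindent This settles the order of growth, but not the exact value of $\ell(g,h)$: the optimal asymptotic constant lies between $8/3$ and $6$, and we do not determine it.

The problem has an algebraic counterpart. For a Dehn twist in the full mapping class group, the stable commutator length is known to have order $1/g$; see \cite{EK, CMS}. Upper bounds for commutator length do not pass to subgroups, however. In the handlebody group, Baykur and Hirose proved that a single meridian twist has commutator length two \cite{BHi}. We estimate all powers, uniformly in the genus.

\begin{theorem}\label{T:cl}
Let $g\geq 4$, $p=\lfloor (g-1)/3\rfloor$, and let $t$ be the Dehn twist along a nonseparating meridian of $V_g$. For every $n\geq 1$, the commutator length of $t^n$ in $\Mod(V_g)$ satisfies
\[
1+\frac{n}{6(g-1)}\ \leq\ \cl(t^n)\ \leq\ 12+\frac{n}{8p}.
\]
Hence $\frac{1}{6(g-1)}\leq \scl(t)\leq \frac{1}{8p}$ in $\Mod(V_g)$.
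\end{theorem}

\noindent The lower bound here is a direct consequence of \eqref{E:known}; the upper bound is what we contribute.

After reviewing background results in Section~\ref{S:background}, we give the main construction in Section~\ref{S:multisection}. We take a framed multisection of a trivial torus bundle over a one-holed torus, and use its points as the feet of $1$--handles attached to a solid torus. The result is a bundle of handlebodies whose boundary monodromy is a multitwist along meridians, with three times as many positive factors as negative ones. One further commutator removes the negative factors. In Section~\ref{S:values} we fill in the intermediate values of $\ell$ and complete the proofs of both theorems.

\section{Handlebody monodromy via commutator relations}\label{S:background}

In this section we fix our conventions and collect the facts about commutators that we will need. All manifolds are oriented, $t_c$ denotes the right-handed Dehn twist along $c$, and $[A,B]=ABA^{-1}B^{-1}$. The inverse of a commutator, and any conjugate of a commutator, is again a commutator.

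\subsection{Lefschetz fibrations and the handlebody group} \

We regard $\Mod(V_g)$ as a subgroup of $\Mod(\Sigma_g)$. A \emph{meridian} is an essential simple closed curve in $\Sigma_g$ bounding a disk in $V_g$, and the twist along a meridian lies in $\Mod(V_g)$. A relation
\begin{equation}\label{E:factorization}
t_{c_1}\cdots t_{c_\ell}\,[A_1,B_1]\cdots[A_h,B_h]=1\qquad\text{in }\Mod(V_g),
\end{equation}
where the $c_i$ are meridians, is the monodromy factorization of a relatively minimal genus--$g$ Lefschetz fibration over $\Sigma_h$ with $\ell$ critical points; see \cite{GS}. These are the fibrations with \emph{handlebody monodromy}. To construct one, it is therefore enough to write a product of $\ell$ positive meridian twists as a product of at most $h$ commutators in $\Mod(V_g)$.

We will use the following result, which is Theorem~1 of \cite{BHi} together with the critical point bound derived there from \cite{Li}.

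\begin{theorem}[Baykur--Hirose]\label{T:BH}
If a relation \eqref{E:factorization} holds with $\ell>0$, then $g\geq3$, $h\geq 2$ and $\ell\leq 6(g-1)(h-1)$. The total space of the corresponding fibration has signature $-\ell$.
\end{theorem}

\subsection{Multitwists as commutators} \

Call an ordered collection of pairwise disjoint meridians \emph{independent} if its complement in $\Sigma_g$ is connected. Any two independent collections of the same length $k$ are related by an element of $\Mod(V_g)$. Indeed, cutting $V_g$ along disjoint disks bounded by either collection gives a handlebody of genus $g-k$ with $2k$ marked disks on its boundary. There is a diffeomorphism between these two handlebodies that matches the marked disks compatibly with the gluing maps. If both collections avoid a given disk in $\Sigma_g$, we may mark this disk as well, and so take the diffeomorphism to be the identity on it.

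This gives two familiar ways of producing commutators; compare \cite{KO, BHi}.

\begin{lemma}\label{L:commutators}
Let $(x_1,\ldots,x_k)$ and $(y_1,\ldots,y_k)$ be independent collections of meridians, and let $e_1,\ldots,e_k$ be integers with sum $n$. Each of the following is a single commutator in $\Mod(V_g)$:
\begin{enumerate}
\item $\bigl(\prod_i t_{x_i}^{e_i}\bigr)\bigl(\prod_i t_{y_i}^{-e_i}\bigr)$;
\item $t_{x_1}^{-n}\prod_i t_{x_i}^{e_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f\in\Mod(V_g)$ with $f(x_i)=y_i$ for all $i$. The first element equals $[\prod_i t_{x_i}^{e_i},f]$.

Write the second element as $\prod_i t_{x_i}^{e_i'}$, so that $\sum_i e_i'=0$. Put $m_i=e_1'+\cdots+e_i'$, and read indices modulo $k$. Then $m_i-m_{i-1}=e_i'$ for every $i$. The element is therefore of the first type, with exponents $m_i$ and $y_i=x_{i+1}$.
\end{proof}

We also need Culler's formula for powers of a commutator.

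\begin{lemma}[\cite{Culler}]\label{L:Culler}
In any group, if $N$ is odd and positive, then $[A,B]^N$ is a product of $(N+1)/2$ commutators.
\end{lemma}

\section{Lefschetz fibrations from a framed multisection}\label{S:multisection}

The goal of this section is to prove the following proposition, which contains part (1) of Theorem~\ref{T:main}. Throughout the section $g\geq 4$ and $p=\lfloor (g-1)/3\rfloor$.

\begin{proposition}\label{P:key}
There is an independent collection of $3p$ meridians $x_j,y_j,z_j$, $1\leq j\leq p$, of $V_g$ such that, for every odd $N\geq1$, the multitwist
\[
\prod_{j=1}^{p}\bigl(t_{x_j}\,t_{y_j}\,t_{z_j}^2\bigr)^N
\]
is a product of $(N+3)/2$ commutators in $\Mod(V_g)$.
\end{proposition}

We follow the point of view of Baykur and Hayano \cite{BHa1, BHa2}, in which a framed multisection is recorded by mapping classes that may permute the boundary components of the punctured fiber. Allowing these permutations is what lets us keep the base a one-holed torus while the fiber genus grows. The multisection itself comes from Hirzebruch's arrangement of elliptic curves in the square of the equianharmonic elliptic curve \cite{Hirzebruch}. Configurations of graphs of automorphisms were used in a similar spirit by Catanese and Rollenske \cite{CR} to construct Kodaira fibrations. A two-point version of the relation in Lemma~\ref{L:boundary} appears in \cite[Section~2.2]{BSS}.

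\subsection{The multisection} \

Let $\zeta=e^{\pi i/3}$ and let $R=\Z+\zeta\Z$ be the ring of Eisenstein integers. Put
\[
\Lambda=2p\,\Z+\zeta\Z,\qquad T=\C/\Lambda .
\]
The group $R/\Lambda$ is cyclic of order $2p$, with representatives $0,1,\ldots,2p-1$. Fix $0<\varepsilon<1/6$, and let $B$ be the one-holed torus obtained from $\C/R$ by removing the open disk of radius $\varepsilon$ about $0$. For $z\in\C\setminus R$ define
\[
S(z)=\{\,j+az \mid j\in R/\Lambda,\ a\in\{0,1,\zeta\}\,\}\subset T .
\]
The differences $1$, $\zeta$ and $\zeta-1=\zeta^2$ between the three values of $a$ are units of $R$. Hence $(a-a')z\notin R$ for $a\neq a'$, and $S(z)$ consists of exactly $6p$ points. Moreover $S(z)$ depends only on the class of $z$ modulo $R$. These sets therefore form an unbranched $6p$--section of the trivial bundle $B\times T\to B$.

Since $B$ is compact, we can choose $0<r<\varepsilon/4$ so that, for every $z\in B$, the closed disks $D(x)$ of radius $r$ about the points $x\in S(z)$ are pairwise disjoint. We identify each $D(x)$ with $\{|w|\leq r\}$ by the translation $w\mapsto x+w$. This is the framing of our multisection. Note that translation by $p$ is a free involution of $T$ which preserves every $S(z)$.

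\subsection{A bundle of handlebodies} \

Fix a solid torus $U$ with $\partial U=T$. For $z\in B$, attach a cylinder $D(x)\times[0,1]$ to $U$ along $D(x)\times\{0\}$ for every $x\in S(z)$. Then glue the free ends in pairs by the rule
\[
(x+w,\,1)\ \sim\ (x+p+\overline{w},\,1),\qquad |w|\leq r .
\]
This rule is symmetric in $x$ and $x+p$, so it does not require an ordering of the pair. It reverses the orientations of the disks, so the result is an oriented handlebody $V(z)$. It has $3p$ one-handles attached to $U$, and hence genus $3p+1$.

The points of $S(z)$ with $a=0$ do not depend on $z$. In particular, the handle with feet $D(0)$ and $D(p)$ is the same for all $z$. We take the boundary connected sum of $V(z)$ with a fixed handlebody of genus $g-3p-1$, along a fixed disk on the side of this handle. We obtain a locally trivial bundle of genus--$g$ handlebodies over $B$, and thus a monodromy representation of $\pi_1(B)$ in $\Mod(V_g)$.

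Take $z=\varepsilon\in\partial B$ as the base point. Here $S(z)$ consists of $2p$ small equilateral triangles $\{j,\,j+\varepsilon,\,j+\zeta\varepsilon\}$. For $0\leq j<2p$ and $a\in\{0,1,\zeta\}$, let
\[
c_j=\{\,|w-j|=2\varepsilon\,\},\qquad d_{j,a}=\partial D(j+a\varepsilon).
\]
These curves are pairwise disjoint. Each $d_{j,a}$ bounds a foot of a handle, and each $c_j$ bounds a disk in $T$ whose interior can be pushed into $U$. So they all bound disks in $V_g$. The four curves $c_j,d_{j,0},d_{j,1},d_{j,\zeta}$ bound a four-holed sphere $Q_j\subset \Sigma_g$. For $j<p$, three handles join $Q_j$ to $Q_{j+p}$. It follows that all of these curves are nonseparating meridians, and that $d_{j,\zeta}$ is isotopic to $d_{j+p,\zeta}$.

\begin{lemma}\label{L:boundary}
The multitwist
\[
u=\prod_{j=0}^{2p-1} t_{d_{j,0}}\,t_{d_{j,1}}\,t_{d_{j,\zeta}}\,t_{c_j}^{-1}
\]
is a single commutator in $\Mod(V_g)$.
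\end{lemma}

\begin{proof}
The loop $\partial B$ is a commutator in $\pi_1(B)$, so it suffices to show that its monodromy is $u^{\pm1}$.

As $z=\varepsilon e^{i\theta}$ runs over $0\leq\theta\leq2\pi$, the $j$--th triangle rotates rigidly about $j$ through the angle $\theta$. Extend this motion to an isotopy of $T$ that rotates the disk $|w-j|\leq2\varepsilon$ through $\theta$, and tapers off to the identity across the annulus $2\varepsilon\leq|w-j|\leq3\varepsilon$. These larger disks are disjoint because $\varepsilon<1/6$.

This isotopy turns each foot through the angle $\theta$, whereas our framing identifies the feet by translations. We correct it by rotating each foot about its center through $-\theta$, tapering off across a thin annulus around that foot. The corrected isotopy restricts to a translation on every foot. Hence it extends over the handles by the identity in their product coordinates, and trivializes the surface bundle over the interval $0\leq\theta\leq2\pi$.

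At $\theta=2\pi$, it is the identity outside the annuli just described. It performs one full twist on the annulus along each $c_j$, and one full twist of the opposite sign on the annulus along each $d_{j,a}$. This is $u^{\pm1}$.
\end{proof}

\subsection{Cancelling the negative twists} \

The collection of all the $c_j$ is not independent, since $c_j\cup c_{j+p}$ separates $\Sigma_g$. We can nevertheless remove all of these curves with one commutator, by putting half of them on each side of the conjugation.

\begin{proof}[Proof of Proposition~\ref{P:key}]
Consider the two collections
\[
(c_j,\ d_{j,0})_{0\leq j<p}\qquad\text{and}\qquad (d_{j,1},\ c_{j+p})_{0\leq j<p}.
\]
Both are independent. After cutting along the first, each $Q_j$ with $j<p$ is still joined to $Q_{j+p}$ by the handle with $a=\zeta$, and $Q_{j+p}$ is joined to the rest of $T$ across $c_{j+p}$. The handle that was cut stays attached at its other end. For the second collection the same argument applies, with the connection to the rest of $T$ now made across $c_j$.

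Apply Lemma~\ref{L:commutators}(1), with exponents $(N,-N)$ on each pair. It shows that
\[
K=\prod_{j=0}^{p-1}\bigl(t_{c_j}\,t_{d_{j,0}}^{-1}\,t_{d_{j,1}}^{-1}\,t_{c_{j+p}}\bigr)^N
\]
is a single commutator. All the twists involved commute, and $t_{d_{j,\zeta}}=t_{d_{j+p,\zeta}}$ for $j<p$, so
\[
u^NK=\prod_{j=p}^{2p-1}\bigl(t_{d_{j,0}}\,t_{d_{j,1}}\,t_{d_{j,\zeta}}^2\bigr)^N .
\]
By Lemmas~\ref{L:boundary} and~\ref{L:Culler}, the left hand side is a product of $(N+1)/2+1$ commutators. The $3p$ curves on the right hand side cut each of the $3p$ handles exactly once, so they are independent. We take them to be the $x_j,y_j,z_j$.
\end{proof}

\section{Commutator lengths and the remaining values}\label{S:values}

The exponents in Proposition~\ref{P:key} add up to $4pN$, which increases in steps of $8p$. To reach the values in between, we apply the relation of Baykur and Hirose in many disjoint subsurfaces at once. Merging commutators with disjoint supports is a standard device; see for instance \cite{Kotschick}.

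\subsection{Disjoint lantern relations} \

Let $g\geq3$ and $q=\lfloor g/3\rfloor$. Write $V_g$ as a boundary connected sum of $q$ copies of $V_3$ and one handlebody of genus $g-3q$. Let $G_i\subset\Mod(V_g)$ be the subgroup of classes supported in the $i$--th copy of $V_3$. The subgroups $G_1,\ldots,G_q$ commute with one another. Therefore, if each $w_i\in G_i$ is a product of at most $m$ commutators in $G_i$, then $w_1\cdots w_q$ is a product of $m$ commutators in $\Mod(V_g)$.

The next lemma is the relation used in \cite{BHi}, which adapts a construction of Korkmaz and Ozbagci \cite{KO}. We include the argument in order to keep track of supports.

\begin{lemma}\label{L:lantern}
The $i$--th copy of $V_3$ contains a nonseparating meridian $a_i$ such that $t_{a_i}$ is a product of two commutators in $G_i$.
\end{lemma}

\begin{proof}
View $V_3$ as two balls joined by four $1$--handles, with the connected sum taken along a disk on the second ball. The feet of the handles on the first ball are bounded by meridians $a,b,c,d$, and these bound a four-holed sphere. The three interior curves $x,y,z$ of the lantern relation $t_at_bt_ct_d=t_xt_yt_z$ on this sphere are nonseparating meridians.

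The pairs $(x,b)$ and $(c,y)$ are independent. After cutting along either pair, both pieces of the four-holed sphere remain attached to the second ball. Hence there are $\varphi,\psi\in G_i$ with $\varphi(x)=c$, $\varphi(b)=y$ and $\psi(z)=d$, and
\[
t_a=\bigl(t_xt_b^{-1}\,t_yt_c^{-1}\bigr)\bigl(t_zt_d^{-1}\bigr)=[t_xt_b^{-1},\varphi]\,[t_z,\psi].
\]
We put $a_i=a$.
\end{proof}

Note that the collection $(a_1,\ldots,a_q)$ is independent.

\subsection{Proofs of the theorems} \

All nonseparating meridian twists are conjugate in $\Mod(V_g)$, so $\cl(t^n)$ does not depend on the choice of $t$.

\begin{proof}[Proof of Theorem~\ref{T:cl}]
If $t^n$ is a product of $h$ commutators, we obtain a relation \eqref{E:factorization} with $\ell=n$. Theorem~\ref{T:BH} then gives $h\geq 1+n/(6(g-1))$, which is the lower bound.

For the upper bound, choose an odd $N\geq1$ such that $n=4pN+s$ with $|s|\leq4p$. In particular $N\leq n/(4p)+1$. Proposition~\ref{P:key} and Lemma~\ref{L:commutators}(2) give
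\[
\cl(t^{4pN})\ \leq\ \frac{N+3}{2}+1\ \leq\ \frac{n}{8p}+3 .
\]
Since $p\leq q$, we can write $s=e_1+\cdots+e_q$ with $|e_i|\leq4$. By Lemma~\ref{L:lantern}, each $t_{a_i}^{e_i}$ is a product of at most $8$ commutators in $G_i$. Hence $\prod_i t_{a_i}^{e_i}$ is a product of $8$ commutators, and Lemma~\ref{L:commutators}(2) gives $\cl(t^s)\leq9$. Adding the two estimates proves the upper bound.

Dividing by $n$ and letting $n\to\infty$ gives the bounds on $\scl(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For (1), apply Proposition~\ref{P:key} with $N=2h-3$. It expresses a product of $4p(2h-3)$ positive twists along nonseparating meridians as a product of $h$ commutators.

For (2), write $\ell=\ell_1+\cdots+\ell_q$ with $0\leq\ell_i\leq h-1$. Lemma~\ref{L:lantern} defines a representation of the fundamental group of a once-punctured genus--$2$ surface in $G_i$, whose peripheral monodromy is $t_{a_i}$. If $\ell_i>0$, pull this representation back along a connected unbranched cover of $\Sigma_2$ of degree $\ell_i$. The cover has genus $\ell_i+1$, and the puncture has $\ell_i$ preimages. We thus find a product $w_i$ of $\ell_i$ conjugates of $t_{a_i}$ in $G_i$, which is also a product of $\ell_i+1\leq h$ commutators in $G_i$. If $\ell_i=0$, put $w_i=1$. Then $w_1\cdots w_q$ is both a product of $\ell$ positive nonseparating meridian twists and a product of $h$ commutators.

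For (3), the hypothesis forces $p\geq1$, and Theorem~\ref{T:cl} gives $\cl(t^\ell)\leq 12+\ell/(8p)\leq h$.

It remains to check the displayed estimates. The upper bound is Theorem~\ref{T:BH}. For $g=3$, part (2) gives $\ell(3,h)\geq h-1=\frac12(g-1)(h-1)$. For $g\geq4$ we have $g-1\leq3p+2\leq5p$ and $2h-3\geq h-1$, so part (1) gives $\ell(g,h)\geq\frac45(g-1)(h-1)$. Finally,
\[
\frac{4p(2h-3)}{(g-1)(h-1)}\ \longrightarrow\ \frac83\qquad\text{as } g,h\to\infty. \qedhere
\]
\end{proof}

\begin{remark}
Let $X$ be the total space of a fibration from Theorem~\ref{T:main}(1). By Theorem~\ref{T:BH},
\[
e(X)=4(g-1)(h-1)+\ell,\qquad \sigma(X)=-\ell,\qquad \ell=4p(2h-3).
\]
Hence $\sigma(X)/e(X)\to-2/5$ as $g,h\to\infty$. The upper bound in \eqref{E:known} says that $\sigma/e\geq-3/5$ for every Lefschetz fibration with handlebody monodromy and at least one critical point. Determining the optimal constant in Theorem~\ref{T:main} amounts to locating the limiting ratio within this interval.
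\end{remark}

\begin{thebibliography}{99}

\bibitem{BHa1} R.~\.{I}. Baykur and K.~Hayano, \emph{Multisections of Lefschetz fibrations and topology of symplectic $4$--manifolds}, Geom. Topol. \textbf{20} (2016), 2335--2395.

\bibitem{BHa2} R.~\.{I}. Baykur and K.~Hayano, \emph{Hurwitz equivalence for Lefschetz fibrations and their multisections}, arXiv:1504.03051.

\bibitem{BHi} R.~\.{I}. Baykur and S.~Hirose, \emph{Lefschetz fibrations with handlebody monodromy}, arXiv:2610.05537.

\bibitem{BSS} R.~\.{I}. Baykur, A.~I. Stipsicz and Z.~Szab\'o, \emph{Small Lefschetz fibrations on the BMY line}, arXiv:2610.02261.

\bibitem{CMS} D.~Calegari, N.~Monden and M.~Sato, \emph{On stable commutator length in hyperelliptic mapping class groups}, Pacific J. Math. \textbf{272} (2014), 323--351.

\bibitem{CR} F.~Catanese and S.~Rollenske, \emph{Double Kodaira fibrations}, J. Reine Angew. Math. \textbf{628} (2009), 205--233.

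\bibitem{Culler} M.~Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem{EK} H.~Endo and D.~Kotschick, \emph{Bounded cohomology and non-uniform perfection of mapping class groups}, Invent. Math. \textbf{144} (2001), 169--175.

\bibitem{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{$4$--manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{Chern numbers of algebraic surfaces: an example}, Math. Ann. \textbf{266} (1984), 351--356.

\bibitem{KO} M.~Korkmaz and B.~Ozbagci, \emph{Minimal number of singular fibers in a Lefschetz fibration}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1545--1549.

\bibitem{Kotschick} D.~Kotschick, \emph{Stable length in stable groups}, in: Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52}, Math. Soc. Japan, 2008, 401--413.

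\bibitem{Li} T.-J. Li, \emph{Symplectic Parshin--Arakelov inequality}, Internat. Math. Res. Notices (2000), no.~18, 941--954.

\end{thebibliography}

\end{document}
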